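\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rH}{{\rm H}}
\newcommand{\rV}{{\rm V}}
\newcommand{\rW}{{\rm W}}
\newcommand{\av}{\mathbb{E}}

\begin{document}
\title{An elementary heralded gate for expanding W states with optimal scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a heralded linear optical gate that uses seven single photons to add one photon to a polarization entangled state. A chain of $n$ such gates, acting on one photon of an $N$-photon W state, yields the exact $(N+n)$-photon W state with probability of order $(N+n)/(Nn^4)$. It needs neither feed-forward nor post-selection on the output. In particular, an $N$-photon W state is heralded with probability of order $N^{-3}$, whereas the heralded passive circuits proposed before succeed with exponentially small probability. We prove that both scalings are optimal among all passive circuits with single-photon ancillas and a fixed heralding pattern. We also find the optimal probability, up to a constant factor, for W states with arbitrary weights.
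\end{abstract}
\maketitle

\section{Introduction}

Multipartite entanglement is a resource for quantum networks, and W states are among its most robust forms. They are inequivalent to GHZ states \cite{dur}, and any two of their qubits remain entangled when the others are lost \cite{koashi}. For polarized photons they read $\ket{\rW_N}=\ket{N-1,1}/\sqrt N$, where $\ket{N-k,k}$ denotes the sum of all $N$-photon product states with $k$ vertical (V) and $N-k$ horizontal (H) polarizations.

Tashima {\it et al.} \cite{tashima} showed that such a state can be enlarged by acting on just one of its photons. Their gate adds two photons, and a cascade that adds $n$ photons succeeds with probability $4^{-n}(N+n)/N$. A one-photon version followed \cite{tashima2}. Ikuta {\it et al.} \cite{ikuta} then found the best circuit whose ancilla is an $n$-photon Fock state in a single mode. Its success probability is below $(n!/n^n)(N+n)/N$, which is again exponentially small. For direct preparation of $\ket{\rW_N}$, probabilities of order $N^{-2}$ were obtained in Refs.~\cite{kim,blasiak}, and of order $N^{-1}$ with feed-forward \cite{kim}. All of these optical schemes rely on post-selection, so that success is known only after the photons of the W state have been detected.

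A heralded scheme announces success with ancillary photons and leaves the state available for use. The best passive scheme for general $N$ that we know of is due to Chin, Karczewski, and Kim \cite{chin}. It succeeds with probability $1/(N2^{2N+1})$, or $4^{-N}$ with feed-forward corrections \cite{chin,forbes}. The heralded Dicke-state scheme of Ref.~\cite{kang} also has an exponentially small probability. An exponential cost can be avoided by storing and switching intermediate states \cite{klm,fusion}, but this requires active elements.

In this paper, we determine how the cost scales without active elements. By a {\it static circuit} we mean a passive interferometer that is fed with any number of single photons in distinct modes and has a photon counter on every mode other than the outputs. Success is signaled by one prescribed pattern of counts, upon which the outputs must be exactly in the target state. We show that the best probability for the local expansion $\ket{\rW_N}\to\ket{\rW_{N+n}}$ by a static circuit obeys
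\begin{equation}
\frac{N+n}{40000\,Nn^4}\le P_{\rm opt}\le C_0^4\,\frac{N+n}{N(n+1)^4}
\label{main}
\end{equation}
for all $N,n\ge1$, where $C_0$ is a universal constant. Seeding with $\ket{\rW_1}=\ket\rV$ shows that the optimal probability of heralding $\ket{\rW_N}$ is of order $N^{-3}$.

The construction draws on three known ideas. These are sequential generation by one carrier that meets the qubits in turn \cite{schon}, the selection rules of Fourier multiports \cite{tichy,paesani}, and the observation that a weak conditional gate can succeed with high probability \cite{kieling}. We combine them in a gate that is close to the identity and yet has no error terms. The upper bound comes from an identity among subpermanents, together with an estimate that adapts the method of Berkowitz and Devlin \cite{bd}.

\section{Working principle of the elementary gate ${\rm T}_x$}

The gate has $L$ signal modes $a_k$ and $L$ ancilla modes $e_l$, with indices taken modulo $L$. We use $L=6$ until Sec.~\ref{ext}. One photon is injected into each ancilla mode, and these photons pass through a Fourier multiport $u_{kl}=e^{2\pi ikl/L}/\sqrt L$. Its $k$th output, $\hat f_k^\dag=\sum_lu_{kl}\hat e_l^\dag$, meets the signal mode $a_k$ at a beamsplitter of reflectivity $x/(1+x)$:
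\begin{equation}
\hat a_k^\dag\to\frac{\hat a_k^\dag+\sqrt x\,\hat f_k^\dag}{\sqrt{1+x}},\qquad
\hat f_k^\dag\to\frac{\hat f_k^\dag-\sqrt x\,\hat a_k^\dag}{\sqrt{1+x}}.
\end{equation}
The multiport is then undone, and we require one count in each mode $e_l$.

Let the signal be two photons, in modes $a_p$ and $a_q$. With $\hat F_l^\dag=\sum_ku_{kl}^*\hat a_k^\dag$, the input $\hat a_p^\dag\hat a_q^\dag\prod_l\hat e_l^\dag$ becomes $(1+x)^{-(L+2)/2}$ times
\begin{equation}
\prod_{k=p,q}\Bigl(\hat a_k^\dag+\sqrt x\sum_lu_{kl}\hat e_l^\dag\Bigr)\prod_l\bigl(\hat e_l^\dag-\sqrt x\,\hat F_l^\dag\bigr).
\end{equation}
We need the coefficient of $\prod_l\hat e_l^\dag$. If a signal photon goes to $e_l$, the $l$th ancilla photon must go to $F_l$, and otherwise it must stay in $e_l$. Since $\sum_lu_{pl}\hat F_l^\dag=\hat a_p^\dag$, the terms with zero, one, and two such exchanges add up to
\begin{align}
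&(1-2x)\hat a_p^\dag\hat a_q^\dag+x^2\sum_{l\ne m}u_{pl}u_{qm}\hat F_l^\dag\hat F_m^\dag\nonumber\\
&\quad=(1-x)^2\hat a_p^\dag\hat a_q^\dag-x^2\sum_lu_{pl}u_{ql}(\hat F_l^\dag)^2\nonumber\\
&\quad=(1-x)^2\hat a_p^\dag\hat a_q^\dag-\frac{x^2}{L}\sum_{k+k'\equiv p+q}\hat a_k^\dag\hat a_{k'}^\dag .
\label{fwm}
\end{align}
The last sum runs over ordered pairs. The circuit thus acts as a weak four-wave mixer that conserves the sum of the mode indices modulo $L$.

We feed the H and V components of the incoming photon, which we call the carrier, into $a_0$ and $a_2$. A new photon has its H and V components in $a_1$ and $a_3$, and it enters H polarized. The modes $a_4$ and $a_5$ start in the vacuum and end on detectors that must stay dark. Among the indices $0,1,2,3$, the sum $1$ arises only from $\{0,1\}$, and the sum $3$ only from $\{2,1\}$ and $\{0,3\}$. After a $\pi$ phase shift in $a_3$, the heralded action of the gate is therefore
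\begin{align}
\ket\rH\ket\rH&\to\tau\alpha\ket\rH\ket\rH,\nonumber\\
\ket\rV\ket\rH&\to\tau\bigl(\alpha\ket\rV\ket\rH+\beta\ket\rH\ket\rV\bigr),
\label{gate}
\end{align}
where the carrier is written first and
\begin{equation}
\tau=(1+x)^{-4},\quad\beta=\frac{x^2}{3},\quad\alpha=(1-x)^2-\beta .
\end{equation}
We call this gate ${\rm T}_x$ and take $0\le x\le1/3$, so that $1\ge\alpha\ge1-2x$ and $\alpha>\beta$.

Equation~(\ref{gate}) is exact, and each output holds exactly one photon. The excitation passes from the carrier to the new photon but is never created, so a chain of gates cannot produce a second V photon. Moreover, the gate fails only with probability $O(x)$. A chain of $n$ gates with $x\sim1/n$ thus survives with constant probability, while each gate transfers an amplitude $\beta\sim n^{-2}$.

\section{Seeding and expanding W states}

The expansion circuit has three stages. First, the H amplitude of the carrier is multiplied by $\eta=\beta/\alpha$. Next, the carrier passes through $n$ gates ${\rm T}_x$, each with its own new photon. Finally, the V amplitude of the carrier is multiplied by $\eta$. Each attenuation is done by a beamsplitter whose other output must stay dark.

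An H-polarized carrier acquires the amplitude $\eta(\tau\alpha)^n$. A V-polarized carrier either hands its excitation to one of the $n$ new photons, with amplitude $\tau^n\alpha^{n-1}\beta$ for each, or keeps it, with amplitude $\eta(\tau\alpha)^n$. All of these amplitudes equal $c\equiv\tau^n\alpha^{n-1}\beta$, so that
\begin{equation}
\ket\rH\to c\,\ket{n+1,0},\qquad\ket\rV\to c\,\ket{n,1}.
\label{chain}
\end{equation}
Taking the carrier from
\begin{equation}
\ket{\rW_N}=\frac{\ket{N-2,1}\ket\rH+\ket{N-1,0}\ket\rV}{\sqrt N},
\label{split}
\end{equation}
where the first term is absent for $N=1$, we obtain $\ket{\rW_{N+n}}$ with probability $c^2(N+n)/N$.

We choose $x=1/(3n)$. Then $\beta=1/(27n^2)$, $\tau^n\ge e^{-4/3}$, and $\alpha^{n-1}\ge[1-2/(3n)]^{n-1}\ge e^{-2/3}$. Hence
\begin{equation}
c^2\ge\frac{e^{-4}}{729\,n^4}>\frac1{40000\,n^4},
\end{equation}
which is the lower bound in Eq.~(\ref{main}). The circuit uses $7n$ ancilla photons and does not depend on $N$. With a single V photon as the seed, it heralds $\ket{\rW_N}$ from $7N-6$ photons with probability above $N/[40000(N-1)^4]$.

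These bounds exceed the probability of the post-selected cascade of Ref.~\cite{tashima} for $n\ge16$. They exceed that of the heralded scheme of Ref.~\cite{chin} for $N\ge11$, and that of its feed-forward version for $N\ge13$. At $N=30$, for instance, our probability is above $10^{-9}$, while $4^{-30}<10^{-18}$. For small states the earlier circuits remain preferable, and they use fewer photons.

\section{Optimality analysis}
\label{opt}

Let $\ket j$ be the state of $N$ output photons in which photon $j$ is V polarized and the others are H polarized. We prove the following statement.

{\it There is a universal constant $C_0$ such that, whenever a static circuit heralds the unnormalized state $\sum_{j=1}^Nc_j\ket j$,}
\begin{equation}
\sum_{j=1}^N|c_j|^{1/2}\le C_0 .
\label{bound}
\end{equation}

The upper bound in Eq.~(\ref{main}) follows from it. Indeed, the states of the untouched photons in Eq.~(\ref{split}) are orthogonal. Any local circuit that produces $\ket{\rW_{N+n}}$ with probability $P$ must therefore map $\ket\rV$ to $c\ket{n,1}$ with $|c|^2=PN/(N+n)$. Applying Eq.~(\ref{bound}) to this single-photon input gives $(n+1)|c|^{1/2}\le C_0$.

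Below, $C$ stands for universal constants, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. For a matrix $Z$ with singular values $s_i$ we write $\|Z\|_p=(\sum_is_i^p)^{1/p}$. We use two standard inequalities \cite{mccarthy}:
\begin{align}
\|Z+Z'\|_p^p&\le\|Z\|_p^p+\|Z'\|_p^p\quad(0<p\le1),\label{tri}\\
\|ZZ'\|_r&\le\|Z\|_p\|Z'\|_q\quad(r^{-1}=p^{-1}+q^{-1}).\label{holder}
\end{align}
The second holds for all $0<p,q\le\infty$.

\subsection{Conditions imposed by heralding}

Suppose that $M$ photons enter and that some $c_j$ is nonzero, so that the pattern contains $M-N$ counts. We keep the $M$ columns of the interferometer matrix that belong to occupied inputs, and form an $M\times M$ matrix $A$ as follows. Its first $N$ rows are those of the H output modes. A detector that counts $m\ge1$ photons contributes $m$ copies of its row, each divided by $\sqrt m$. We call such a set of copies a group, and regard each of the first $N$ rows as a group of size one. In terms of the group sizes $m_g$ we set
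\begin{equation}
\lambda=\prod_g\sqrt{m_g^{m_g}/m_g!}\,.
\end{equation}
The rows of the V output modes form an $N\times M$ matrix $B$. Unitarity gives $A^\dag A+B^\dag B\le1$.

Let $[J|I]$ denote the permanent of $A$ with the rows $J$ and the columns $I$ deleted, and define the $N\times M$ matrix
\begin{equation}
G_{ji}=\lambda\,[j|i]\qquad(j\le N).
\end{equation}
Transition amplitudes are permanents \cite{scheel}, which we expand along row $j$. This shows that $(GB^T)_{jk}$ is the heralded amplitude of the state obtained from $\ket{N,0}$ by moving the H photon of output $j$ to the V mode of output $k$. Likewise, $(GA^T)_{jj}$ is the amplitude of $\ket{N,0}$. For $k\ne j$ and $k\le N$, $(GA^T)_{jk}$ is $\sqrt2$ times the amplitude of the state in which that photon is moved to the H mode of output $k$. Therefore
\begin{align}
GB^T&={\rm diag}(c_1,\dots,c_N),\label{c1}\\
(GA^T)_{jk}&=0\qquad(j,k\le N).\label{c2}
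\end{align}
A post-selected scheme need not satisfy the off-diagonal parts of these equations.

\subsection{Distance from a permutation}

We measure how far $A$ is from a permutation with phases by
\begin{equation}
\kappa=\sum_i\delta_i,\qquad\delta_i=1-\max_j|A_{ji}| .
\end{equation}
Amplitudes are small when $\kappa$ is large. More precisely, we show in the Appendix that for $1\le r\le3$ and unit vectors $u^a,v^a\in\mathbb C^M$,
\begin{equation}
\lambda\Bigl|\sum_{J,I}[J|I]\prod_{a=1}^ru^a_{j_a}v^a_{i_a}\Bigr|\le\Omega\equiv Ce^{-\sqrt\kappa/500}.
\label{damp}
\end{equation}
Here $J=(j_1,\dots,j_r)$ and $I=(i_1,\dots,i_r)$ run over ordered tuples of distinct indices. The case $r=1$ gives $\|G\|\le\Omega$.

Call column $i$ good if $\delta_i<1/4$. At most $4\kappa$ columns are not good. Two good columns cannot have their largest entries in the same row, because rows have norm at most one and $2(3/4)^2>1$. We may thus relabel the inputs so that every good column has its largest entry on the diagonal.

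Let $X$ be the off-diagonal part of $A$, and put $d_k=A_{kk}$ and $\epsilon_k^2=1-|d_k|^2$. Row $k$ of $X$, column $k$ of $X$, and column $k$ of $B$ all have norm at most $\epsilon_k$. We have $\epsilon_k^2\le2\delta_k$ for a good column and $\epsilon_k^2\le1\le4\delta_k$ for any other. Hence
\begin{equation}
\sum_k\epsilon_k^2\le4\kappa,\qquad\|X\|_2\le2\sqrt\kappa,\qquad\|B\|_2\le2\sqrt\kappa .
\label{hs}
\end{equation}

\subsection{Bound on the amplitudes}

We now derive an equation for each column $k$ of $G$. For $k\le N$, Eq.~(\ref{c2}) reads
\begin{equation}
(GX^T)_{jk}=-d_kG_{jk}.
\label{colH}
\end{equation}
For $k>N$ we have $k\ne j$. If $i\ne k$, the permanent $[j|i]$ contains both row $k$ and column $k$. These are matched either with each other or with a different column $i'$ and a different row $j'$, so that
\begin{equation}
[j|i]=d_k[j,k|i,k]+\sum_{j',i'}X_{ki'}X_{j'k}[j,k,j'|i,i',k].
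\end{equation}
Terms with a repeated row or column are omitted, here and below. We multiply by $X_{ki}$ and sum over $i$. Expansion along row $k$ gives $\sum_iX_{ki}[j,k|i,k]=[j|k]$, and hence
\begin{align}
(GX^T)_{jk}&=d_kG_{jk}+E_{jk},\label{colD}\\
E_{jk}&\equiv\lambda\sum_{j',i,i'}X_{j'k}X_{ki}X_{ki'}[j,k,j'|i,i',k].\nonumber
\end{align}
We complete $E$ to an $N\times M$ matrix by setting $E_{jk}=0$ for $k\le N$.

For a unit vector $u$, the sum $\sum_ju_jE_{jk}$ has the form in Eq.~(\ref{damp}) with $r=3$. The row vectors are $u$, the $k$th basis vector, and column $k$ of $X$. The column vectors are row $k$ of $X$, taken twice, and the $k$th basis vector. Column $k$ of $E$ therefore has norm at most $\Omega\epsilon_k^3$. Writing $E$ as the sum of its columns, we find from Eqs.~(\ref{tri}) and (\ref{hs}) that
\begin{equation}
\|E\|_{2/3}\le\Omega\Bigl(\sum_k\epsilon_k^2\Bigr)^{3/2}\le8\Omega\kappa^{3/2}.
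\label{Ebound}
\end{equation}

Let $\Pi$ project onto the good indices. Let $\Delta$ be the diagonal matrix with entries $-1/d_k$ for good $k\le N$, $1/d_k$ for good $k>N$, and zero otherwise. Equations~(\ref{colH}) and (\ref{colD}) combine into $G\Pi=(GX^T-E)\Delta$, that is,
\begin{equation}
G=GY-E\Delta,\qquad Y\equiv1-\Pi+X^T\Delta .
\end{equation}
Since $\|\Delta\|\le4/3$ and $\|X\|\le2$, we have $\|Y\|\le4$. Equation~(\ref{hs}) and ${\rm rank}(1-\Pi)\le4\kappa$ give $\|Y\|_2\le5\sqrt\kappa$. Iterating twice, we obtain
\begin{equation}
G=GY^3-E\Delta(1+Y+Y^2).
\end{equation}
By Eq.~(\ref{holder}), $\|GY^3\|_{2/3}\le\|G\|\,\|Y\|_2^3\le125\,\Omega\kappa^{3/2}$. Together with Eqs.~(\ref{tri}) and (\ref{Ebound}), this yields $\|G\|_{2/3}\le C\Omega\kappa^{3/2}$. Finally, Eqs.~(\ref{c1}) and (\ref{holder}) give
\begin{align}
\Bigl(\sum_j|c_j|^{1/2}\Bigr)^2&=\|GB^T\|_{1/2}\le\|G\|_{2/3}\|B\|_2\nonumber\\
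&\le C\kappa^2e^{-\sqrt\kappa/500}.
\end{align}
The right-hand side is bounded for all $\kappa\ge0$, which proves Eq.~(\ref{bound}).

The bound holds for each pattern separately. If a circuit accepts $R$ patterns, each giving the W state up to local polarization rotations, its total probability is at most $R$ times the bound. We have made no attempt to optimize $C_0$, and the value given by this proof is very large.

\section{Extending to weighted W states and Dicke states}
\label{ext}

Consider any normalized state $\sum_{j=1}^Nw_j\ket j$, and put $S=\sum_j|w_j|^{1/2}\ge1$. The optimal probability of heralding it with a static circuit satisfies
\begin{equation}
10^{-5}S^{-4}\le P_{\rm opt}\le C_0^4S^{-4}.
\label{weighted}
\end{equation}
The upper bound is Eq.~(\ref{bound}) with $c_j=\sqrt P\,w_j$.

For the lower bound, we take a V-polarized carrier as photon 1 and add photon $j\ge2$ with a gate ${\rm T}_{x_j}$. Let $\eta=1/(27S^2)$. The ratio $\beta/\alpha$ is continuous in $x$, vanishes at $x=0$, and is at least $x^2/3$. We can therefore choose $x_j\le|w_j|^{1/2}/(3S)$ such that $\beta_j/\alpha_j=\eta|w_j|$. At the end we multiply the V amplitude of the carrier by $\eta|w_1|$ and set the phases with phase shifters. The heralded state is then the target multiplied by $\eta\prod_j\tau_j\alpha_j$. Since $\sum_jx_j\le1/3$, we have $\prod_j\tau_j\ge e^{-4/3}$ and $\prod_j\alpha_j\ge1-2\sum_jx_j\ge1/3$. The probability is thus at least $e^{-8/3}/(81^2S^4)>10^{-5}S^{-4}$.

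A larger multiport gives the Dicke states $\ket{N-k,k}$. We take $L=2(k+2)$ and give the carrier the levels $\ell=0,\dots,k$, placed in the modes $a_{2\ell}$. The new photon again uses $a_1$ and $a_3$, and all other signal modes must stay dark. The index sum $2\ell+1$ is odd, so only the pairs $\{2\ell,1\}$ and $\{2\ell-2,3\}$ survive in Eq.~(\ref{fwm}). The second pair is rejected when $\ell=0$. The gate is now
\begin{equation}
\ket\ell\ket\rH\to\tau\bigl(\alpha\ket\ell\ket\rH+\beta\ket{\ell-1}\ket\rV\bigr),
\end{equation}
with $\tau=(1+x)^{-k-3}$, $\beta=x^2/(k+2)$, and $\alpha=(1-x)^2-\beta$.

We start the carrier in level $k$, apply $N$ gates, and detect it in level $0$. Every term of $\ket{N-k,k}$ then has the amplitude $\tau^N\alpha^{N-k}\beta^k$, and no other term appears. With $x=1/(3N)$, the success probability is at least
\begin{equation}
\binom Nk\frac{e^{-2(k+3)/3}}{9\,[9(k+2)N^2]^{2k}}.
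\end{equation}
For fixed $k$ this is of order $N^{-3k}$, in contrast to the exponential decay in Ref.~\cite{kang}. We have not proved this exponent optimal for $k\ge2$.

\section{Remarks on feasibility}

The expansion circuit contains $O(n)$ components and no switches. Our results, however, assume identical photons, lossless optics, and ideal number-resolving detectors. The two attenuators are a sensitive point. They remove the carrier in most runs, and a photon missed there can cause a false herald. The inefficiency of their detectors should therefore be small compared with the success probability. The circuit establishes what passive optics can achieve in principle, and we do not claim that it is practical with present losses.

\section{Conclusion}

We have given an exact heralded gate whose cascade expands a W state by $n$ photons with a probability that decays polynomially in $n$. We have also proved that no static circuit does better by more than a constant factor. The optimal probability is of order $(N+n)/(Nn^4)$ for local expansion, $N^{-3}$ for the preparation of $\ket{\rW_N}$, and $(\sum_j|w_j|^{1/2})^{-4}$ for arbitrary weights. It remains open whether these exponents can be improved by accepting a growing number of patterns or by using multiphoton Fock states as ancillas.

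\appendix
\section{Proof of Eq.~(\ref{damp})}

We follow Berkowitz and Devlin \cite{bd} in combining a random-phase formula for the permanent \cite{glynn} with Gaussian concentration. Here concentration is applied to the square root of the deficit $Q$ defined below, and repeated rows are treated as in Ref.~\cite{ah}.

Let $K$ be the total size of the groups with $m_g\ge2$, and put $\mu=K+1$, so that $m_g\le\mu$ for all $g$. Because $m^m/m!\ge2^{m/2}$ for $m\ge2$, we have $\lambda\ge2^{K/4}$. Take independent uniform phases $\theta_g$, one for each group, and set $z_j=e^{i\theta_g}$ for every row $j$ of group $g$. Define
\begin{equation}
\zeta=A^Tz,\qquad Q(z)=M-\sum_i|\zeta_i| .
\end{equation}
Since $\|\zeta\|^2\le\|z\|^2=M$, we have $Q\ge0$. The symbol $\av$ denotes the average over the phases.

{\it Reduction to an average.} Suppose $J$ contains $r_g$ rows of group $g$. Extracting the coefficient of $\prod_ge^{i(m_g-r_g)\theta_g}$ gives
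\begin{equation}
\av\prod_{i\notin I}\zeta_i\prod_{j\notin J}z_j^*=[J|I]\prod_g\frac{m_g^{m_g-r_g}}{(m_g-r_g)!}=\frac{\lambda^2}{\gamma_J}[J|I],
\end{equation}
where $\gamma_J=\prod_gm_g^{r_g}(m_g-r_g)!/m_g!$ is at most $9/2$ for $r\le3$. By the Cauchy--Schwarz inequality, the left-hand side of Eq.~(\ref{damp}) is at most $\lambda^{-1}(\av|p|^2\,\av|q|^2)^{1/2}$, with
\begin{equation}
p=\sum_J\gamma_J\prod_au^a_{j_a}z_{j_a},\qquad q=\sum_I\prod_av^a_{i_a}\prod_{i\notin I}\zeta_i .
\end{equation}
Each monomial in the $e^{i\theta_g}$ arises from at most $r!\mu^r$ tuples $J$. Hence $\av|p|^2\le(9/2)^2r!\mu^r$.

The quantity $q$ is the coefficient of $s_1\cdots s_r$ in $\prod_i(\zeta_i+y_i)$, where $y=\sum_as_av^a$. We extract it by Cauchy's formula on the circles $|s_a|=1/(3\sqrt\mu)$, where $\|y\|^2\le1/\mu$. The triangle inequality gives $2|\zeta_i+y_i|\le|\zeta_i|+|\zeta_i+2y_i|$, and
\begin{align}
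\sum_i|\zeta_i+2y_i|&\le\tfrac12\bigl(M+\|\zeta+2y\|^2\bigr)\nonumber\\
&\le M+2\,{\rm Re}\,y^\dag\zeta+2\|y\|^2 .
\end{align}
Using $t\le e^{t-1}$ for each factor, we obtain
\begin{equation}
\prod_i|\zeta_i+y_i|^2\le\exp\bigl(-Q+2\,{\rm Re}\,y^\dag\zeta+2\bigr).
\end{equation}
Now $y^\dag\zeta=\sum_g\phi_ge^{i\theta_g}$, where $\phi_g=\sum_{j\in g}(Ay^*)_j$ and $\sum_g|\phi_g|^2\le\mu\|y\|^2\le1$. The Bessel function obeys $I_0(t)\le e^{t^2/4}$, so $\av\exp(4\,{\rm Re}\,y^\dag\zeta)\le e^4$. Another use of the Cauchy--Schwarz inequality, with $e^{-2Q}\le e^{-Q}$, gives $\av|q|^2\le(9\mu)^re^4(\av e^{-Q})^{1/2}$. The left-hand side of Eq.~(\ref{damp}) is thus at most
\begin{equation}
C\mu^3\,2^{-K/4}\bigl(\av e^{-Q}\bigr)^{1/4}.
\label{red}
\end{equation}

{\it Concentration.} We extend $Q$ to all $z$ with $\|z\|^2\le M$ by the same formula. Then $Q(z)=\min_b(M-{\rm Re}\,b^\dag z)$, where $b=A^*\sigma$, $A^*$ is the entrywise conjugate, and $\sigma$ runs over vectors with entries of modulus one. Every such $b$ has $\|b\|^2\le M$, and
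\begin{align}
2(M-{\rm Re}\,b^\dag z)={}&\|z-b\|^2+(M-\|z\|^2)\nonumber\\
&+(M-\|b\|^2).
\end{align}
Consequently $\sqrt{2Q(z)}$ is the distance from the point $\tilde z=(z,\sqrt{M-\|z\|^2},0)$ to the fixed set of points $(b,0,\sqrt{M-\|b\|^2})$. It follows that
\begin{equation}
\bigl|\sqrt{2Q(z)}-\sqrt{2Q(z')}\bigr|\le\|\tilde z-\tilde z'\| .
\label{lip}
\end{equation}

Write $\theta_g=2\pi\Phi(\chi_g)$, where the $\chi_g$ are independent standard normal variables and $\Phi$ is their distribution function. By Eq.~(\ref{lip}), $f=\sqrt Q$ is a Lipschitz function of $\chi$ with constant $\sqrt{\pi\mu}$. Such a function satisfies ${\rm Var}f\le\pi\mu$ and ${\rm Prob}(f\le\av f-t)\le e^{-t^2/(2\pi\mu)}$ for $t\ge0$ \cite{ledoux}. Taking $t=\av f/2$ and using $(\av f)^2\ge\av Q-\pi\mu$, we find
\begin{equation}
\av e^{-Q}\le e^{-(\av f)^2/4}+e^{-(\av f)^2/(8\pi\mu)}\le3e^{-\av Q/(8\pi\mu)}.
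\label{conc}
\end{equation}

{\it Relation to $\kappa$.} Let $z'$ be obtained from the random vector $z$ by setting to zero the $K$ entries in groups with $m_g\ge2$. Then $\|\tilde z-\tilde z'\|^2=2K$, and Eq.~(\ref{lip}) gives $Q(z')\le2Q(z)+2K$. The nonzero entries of $z'$ are independent uniform phases. For such phases and any coefficients $h_j$, it is known that \cite{kst}
\begin{equation}
\av\Bigl|\sum_jh_jz'_j\Bigr|\le\frac{\sqrt\pi}2\|h\|+\Bigl(1-\frac{\sqrt\pi}2\Bigr)\max_j|h_j| .
\end{equation}
Applied to each column of $A$, this gives $\av Q(z')\ge(1-\sqrt\pi/2)\kappa\ge\kappa/9$. Therefore $\kappa\le18(\av Q+K)$.

Finally, $\mu^32^{-K/4}\le Ce^{-\mu/(32\pi)}$. By Eq.~(\ref{conc}), the expression (\ref{red}) is then at most $C\exp[-(\mu+\av Q/\mu)/(32\pi)]$. Since
\begin{equation}
\mu+\av Q/\mu\ge\sqrt{\mu^2+\av Q}\ge\sqrt{\kappa/18}
\end{equation}
and $32\pi\sqrt{18}<500$, Eq.~(\ref{damp}) follows.

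\end{document}
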